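# Images for prescribed Brownian barriers and the exact scope of Kahale's reflection principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahale showed that the probability that Brownian motion crosses a barrier can be computed from a sequence of Schwartz distributions, provided a suitable sequence exists. He asked for which barriers it exists and how to find it. We answer both questions and extend his formula to every continuous barrier. The main tool is an explicit solution of the inverse method of images for a large class of barriers, including all polynomials: the image measure is obtained from the time at which a subordinator meets a parabola. We also characterize the barriers that have a positive image for every volatility, and the barriers of finite initial slope that have a signed image on some interval.

## 1. Previous results

Write $N$ for the standard normal distribution function, $p_s(x)=(2\pi s)^{-1/2}e^{-x^2/2s}$, and $\hat\nu(z)=\int e^{-\lambda z}\nu(d\lambda)$. We abbreviate "completely monotone" to CM. Signed measures are assumed to have finite variation on bounded sets.

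### The generalized reflection principle

Let $g\in C[0,T]$, $0\le t<T$ and $x\le g(t)$. Under $P_{x,t}$, let $X$ be a Brownian motion started from $x$ at time $t$. Put
$$Z=\max_{t\le r\le T}(X_r-g(r)),\qquad h_g(x,t)=P_{x,t}(Z\ge0),\qquad h_g^+(x,t)=P_{x,t}(Z>0).$$
For a compactly supported distribution $\mu$, let
$$U(x,t;\mu)=\Big\langle\mu,\;N\Big(\frac{x-\cdot}{\sqrt{T-t}}\Big)\Big\rangle .$$
Call a sequence $(\mu_n)$ *admissible* if each $\mu_n$ has compact support in $[g(T),\infty)$ and $|U(x,t;\mu_n)|$ is bounded uniformly in $n$, $t<T$ and $x\le g(t)$.

Kahale's main theorem [1, Theorem 2.5] states that if $(\mu_n)$ is admissible and
$$U(g(t),t;\mu_n)\to1\quad\text{for every }t\in[0,T),\tag{K}$$
then $U(x,0;\mu_n)\to h_g(x,0)$ for $x\le g(0)$. His examples were found by inspection. In [1, Section 7, item 4] he asks for necessary and sufficient conditions on $g$ for such a sequence to exist, and for a way to determine it.

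Later related work includes a weak reflection principle for Lévy processes with constant barriers [2] and Runge-type approximation theorems for parabolic equations [3]. I know of no earlier answer to Kahale's questions.

### The inverse method of images

Let $H\in(0,\infty]$ and $c=1/H$. For $f\in C[0,H)$ put
$$\beta(z)=zf(1/z),\qquad z>c.$$
Suppose $a=f(0)>0$. An *image of $f$ on $(0,H)$* is a signed measure $m$ on $[2a,\infty)$ such that
$$\int e^{\theta\beta(z)-\theta^2z/2}\,m(d\theta)=1\qquad(z>c),\tag{1}$$
with absolute convergence. For a positive measure on $(0,\infty)$ the support restriction follows from (1), because $\beta(z)/z\to a$.

An image gives the law of $\tau_f=\inf\{t>0:W_t\ge f(t)\}$, where $W$ is a standard Brownian motion:
$$P(\tau_f>t)=N\Big(\frac{f(t)}{\sqrt t}\Big)-\int N\Big(\frac{f(t)-\theta}{\sqrt t}\Big)m(d\theta),\qquad 0<t<H.\tag{2}$$
This is the method of images of Daniels [4] and Lerche [5]. Kahale extended it to compactly supported distributions [1, Theorem 6.2].

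These results start from $m$ and produce $f$. Lerche asked how to find $m$ for a given $f$, and showed that a barrier with a positive image is concave and smooth (in fact analytic). Lo, Roberts and Daniels [6] and Zipkin [7] approximated images numerically. The strongest existence result I know is due to Christensen, Hallmann and Klein [8]. They derive sufficient conditions for concave analytic barriers from infinite-dimensional linear programs, and describe existence and characterization in general as open.

Other methods give the crossing laws of parabolic and square-root barriers [9, 10, 11], and Taylor expansions of crossing probabilities around a reference barrier [12]. Those results do not address the existence of images.

## 2. New results

Call $t\in[0,T)$ *regular* if, $P_{g(t),t}$-almost surely, $X_r>g(r)$ at times $r>t$ arbitrarily close to $t$. By Blumenthal's zero-one law, $t$ is regular whenever
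$$\liminf_{r\downarrow0}\frac{g(t+r)-g(t)}{\sqrt r}<\infty .$$
By the law of the iterated logarithm, $T/2$ is not regular for $g(t)=1+|t-T/2|^{1/3}$.

**Theorem 1.** Let $g\in C[0,T]$ be arbitrary.

**(a)** Suppose $(\mu_n)$ is admissible and $U(g(t),t;\mu_n)\to1$ for every *regular* $t$. Then $U(x,t;\mu_n)\to h_g^+(x,t)$ for all $t<T$ and $x\le g(t)$. Moreover $h_g^+(x,t)=h_g(x,t)$ when $x<g(t)$.

**(b)** A sequence as in (a) always exists. It can be constructed explicitly from any polynomials $q_n$ with $\|q_n-g\|_\infty\le\varepsilon_n$, where $0<\varepsilon_n\to0$. For each fixed $t<T$ and $x<g(t)$, it satisfies
$$U(x,t;\mu_n)=h_g(x,t)+O(\varepsilon_n).$$

**(c)** An admissible sequence satisfying (K) exists if and only if every $t\in[0,T)$ is regular. In that case the sequence in (b) is one.

The construction rests on two classes of barriers.

* $\mathcal B_H$ consists of the $f\in C[0,H)$ for which $\beta'$ is CM on $(c,\infty)$. Since $\beta'(1/t)=f(t)-tf'(t)$, this says that the intercept of the tangent at $t$ is a CM function of $1/t$.
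* $\mathcal S_H$ consists of the functions $f(t)=f_1(t)+t\hat\nu(1/t)$, where $f_1\in\mathcal B_H$ and $\nu$ is a positive measure on $(0,\infty)$ with $\hat\nu<\infty$ on $(c,\infty)$.

For such a decomposition set $f^*(t)=f_1(t)-t\hat\nu(1/t)$, which belongs to $\mathcal B_H$. The transforms of $f$, $f_1$ and $f^*$ satisfy
$$\beta=\beta_1+\hat\nu,\qquad\beta^*=\beta_1-\hat\nu .$$

Both classes are convex cones. The class $\mathcal B_\infty$ contains the nonnegative constants, $\pm t$, the powers $t^\gamma$ for $0<\gamma<1$, and $-t^\gamma$ for $\gamma>1$. It also contains every complete Bernstein function $a+bt+\int\frac{t}{t+r}\rho(dr)$, since then $\beta'(z)=a+\int(1+rz)^{-2}\rho(dr)$. Examples are $\sqrt{1+t}$ and $\log(2+t)$.

The class $\mathcal S_H$ contains every function
$$f(t)=a+bt-t\hat\pi(1/t),\qquad a\ge0,\ b\in\mathbb R,\tag{3}$$
where $\pi$ is a signed measure on $(0,\infty)$ whose transform converges absolutely on $(c,\infty)$. To see this, take $\nu=\pi_-$. In particular $\mathcal S_H$ contains every power series $a+bt+\sum_{k\ge2}c_kt^k$ with $a\ge0$ and radius of convergence at least $H$, with
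$$\pi(d\lambda)=-\sum_{k\ge2}c_k\frac{\lambda^{k-2}}{(k-2)!}\,d\lambda .$$

**Theorem 2 (explicit images).** Let $f\in\mathcal S_H$ and $a=f(0)>0$.

**(a)** The barrier $f$ has a unique image $m$ on $(0,H)$, given by (8) below. The image $m^*$ of $f^*$ is positive, and $|m|\le m^*$. If $f\in\mathcal B_H$, then $m\ge0$.

**(b)** Suppose $f\in\mathcal B_\infty$ and $f(t)/t\to0$ as $t\to\infty$. Let $S$ be a subordinator with Laplace exponent $\beta$, independent of $W$, and let
$$\Theta=\inf\{\theta>0:S_\theta<\theta^2/2\}\in[2a,\infty].$$
Then $m$ is the law of $\Theta$ restricted to $[2a,\infty)$, and
$$P(\tau_f>t)=P\big(f(t)-\Theta<W_t<f(t)\big)\qquad(t>0).\tag{4}$$

**(c)** Suppose $f$ has the form (3). Put $\vartheta(y)=a+\sqrt{a^2+2y}$, $y_0=0$ and $y_k=\lambda_1+\dots+\lambda_k$. Let $V_0=1$ and
$$V_n=\operatorname{vol}\{0<x_1<\dots<x_n:\ x_k\le\vartheta(y_{k-1})\text{ for all }k\}.$$
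Then, with convergence in total variation on bounded sets,
$$m=\sum_{n\ge0}\int V_n\,e^{-b\vartheta(y_n)}\,\delta_{\vartheta(y_n)}\;\pi(d\lambda_1)\cdots\pi(d\lambda_n).\tag{5}$$

For a constant barrier, $\Theta=2a$ and (4) is the classical reflection principle. By (c), every polynomial with $f(0)>0$ has an explicit image valid for all time.

The next two theorems are converses. Note that multiplying $f$ by a positive constant is equivalent to changing the volatility of $W$.

**Theorem 3 (positive images).** For $f\in C[0,H)$ with $f(0)>0$, the following are equivalent:

1. $f\in\mathcal B_H$.
2. $\kappa f$ has a positive image on $(0,H)$ for every $\kappa>0$.
3. $\kappa f$ has a positive image on $(0,H)$ for a sequence $\kappa\downarrow0$.

Moreover, there are strictly concave polynomials, positive at $0$, that have no positive image on any interval $(0,H)$.

**Theorem 4 (signed images).** Let $f$ be continuous near $0$, with $f(t)=a+O(t)$ and $a>0$. Then $f$ has an image on some interval $(0,H)$ if and only if it has the form (3) on some interval $(0,H')$. In that case its only image is (5).

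Thus, for a single barrier as in Theorem 4, a positive image exists on some interval exactly when (3) holds near $0$ and the series (5) is nonnegative. I do not have a simpler positivity criterion at one fixed volatility.

Finally, for these barriers a single explicit measure gives an exact reflection principle.

**Theorem 5 (exact reflection).** Suppose $f(s)=g(T-s)-g(T)$ is the restriction to $[0,T]$ of a function in $\mathcal S_H$, for some $H>T$. For $a>0$ let $m_a$ be the image of $a+f$. Then
$$\int\psi\,dF=\int_0^\infty\psi(v)\,dv+\int_0^\infty\!\!\int\psi(\theta-a)\,m_a(d\theta)\,da$$
defines a signed measure $F$ on $(0,\infty)$, and
$$h_g(x,t)=\int p_{T-t}(x-g(T)-v)\,F(dv)\qquad(t<T,\ x\le g(t)).\tag{6}$$
Let $\mu^{L}$ be the distributional derivative of $F|_{(0,L]}$, translated by $g(T)$. Then $(\mu^n)_{n\ge1}$ is admissible and satisfies (K). As $L\to\infty$, $U(x,t;\mu^L)\to h_g(x,t)$ uniformly in $t<T$ and $x\le g(t)$.

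Theorem 5 covers any polynomial plus a finite sum $\sum b_j(T-t)^{\gamma_j}$, where $\gamma_j>0$, and $b_j\ge0$ whenever $\gamma_j<1$. For a linear $g$ of slope $b$ it gives $F(dv)=(1+e^{2bv})\,dv$, which recovers [1, Example 1].

### Standard tools

Besides basic stochastic calculus and uniqueness of Laplace transforms, we use the following facts.

* A continuous $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and CM derivative is the Laplace exponent of a subordinator: $Ee^{-qS_\theta}=e^{-\theta\varphi(q)}$. Its drift is $\lim_{q\to\infty}\varphi(q)/q$ [13].
* The CM functions on $(0,\infty)$ are the Laplace transforms of positive measures, and finite pointwise limits of CM functions are CM [13].
* Marginals of log-concave functions are log-concave [14].

## 3. Images determine crossing probabilities

The following is the time-inversion and likelihood-ratio argument of Robbins and Siegmund [15] and Lerche [5]. We include it because we need it for signed measures of unbounded support.

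**Lemma 6.** If $m$ is an image of $f$ on $(0,H)$, then
$$p_t(x)\,P(\tau_f\le t\mid W_t=x)=\int p_t(x-\theta)\,m(d\theta)\qquad(0<t<H,\ x<f(t)),\tag{7}$$
and (2) holds. Any two images of $f$ coincide, even if they are images on different intervals.

*Proof.* Put $w=1/t$ and $y=x/t<\beta(w)$. Given $W_t=x$, the process $Y_z=zW_{1/z}$, $z\ge w$, is a Brownian motion started from $y$. The event $\{\tau_f\le t\}$ is $\{\rho<\infty\}$, where $\rho=\inf\{z\ge w:Y_z\ge\beta(z)\}$.

If $Y$ is given a drift $\theta\ge2a$, then $\rho<\infty$ almost surely, because $\beta(z)/z\to a<\theta$. Girsanov's theorem therefore gives, for the driftless process,
$$e^{\theta y-\theta^2w/2}=E\big[e^{\theta\beta(\rho)-\theta^2\rho/2};\ \rho<\infty\big].$$
The left side is $|m|$-integrable since $y<\beta(w)$. By Fubini's theorem and (1),
$$\int e^{\theta y-\theta^2w/2}\,m(d\theta)=P(\rho<\infty).$$
Multiplying by $p_t(x)$ gives (7).

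Integrating (7) over $x<f(t)$ gives (2). Fubini's theorem applies because $p_t(x-\theta)\le p_t(x)e^{\theta\beta(w)-\theta^2w/2}$ for such $x$.

Finally, for any one small $t$, the last display determines the Laplace transform of $e^{-\theta^2w/2}m(d\theta)$ on a half-line. It therefore determines $m$. ∎

## 4. Proof of Theorem 2

**(a)** Fix $w>c$. Let $S^1$ and $S^2$ be independent subordinators with Laplace exponents
$$q\mapsto\beta_1(w+q)-\beta_1(w)\qquad\text{and}\qquad q\mapsto\hat\nu(w)-\hat\nu(w+q).$$
The first has drift $a$. The second is compound Poisson with jump measure $e^{-w\lambda}\nu(d\lambda)$. Let $J_\theta$ count the jumps of $S^2$ in $[0,\theta]$, and put
$$S=S^1+S^2,\qquad\Theta=\inf\{\theta>0:S_\theta<\theta^2/2\}.$$

Since $S_\theta\ge a\theta$, we have $\Theta\ge2a$. On $\{\Theta<\infty\}$, right-continuity gives $S_\Theta\le\Theta^2/2$, and monotonicity gives $S_\Theta\ge S_{\Theta-}\ge\Theta^2/2$. Hence
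$$S_\Theta=\Theta^2/2\quad\text{on }\{\Theta<\infty\}.$$
Define measures on $[2a,\infty)$ by
$$m(d\theta)=e^{w\theta^2/2-\theta\beta^*(w)}E\big[(-1)^{J_\Theta};\,\Theta\in d\theta\big],\qquad m^*(d\theta)=e^{w\theta^2/2-\theta\beta^*(w)}P(\Theta\in d\theta).\tag{8}$$
Clearly $|m|\le m^*$.

Let $z=w+q$ with $q>0$. The exponential formula for a Poisson process gives
$$E\big[(-1)^{J_\theta}e^{-qS^2_\theta}\big]=e^{-\theta(\hat\nu(w)+\hat\nu(z))},$$
and so
$$E\big[(-1)^{J_\theta}e^{-qS_\theta}\big]=e^{-\theta(\beta(z)-\beta^*(w))}.$$
Since $(S,J)$ has stationary independent increments,
$$M_\theta=(-1)^{J_\theta}\exp\big\{-qS_\theta+\theta(\beta(z)-\beta^*(w))\big\}$$
is a right-continuous martingale with $M_0=1$.

For finite $\theta\le\Theta$ we have $S_\theta\ge\theta^2/2$, so $|M_\theta|\le e^{-q\theta^2/2+C\theta}$ for a constant $C$. The martingale stopped at $\Theta$ is therefore bounded, and it tends to $0$ on $\{\Theta=\infty\}$. Optional stopping yields
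$$1=E[M_\Theta;\Theta<\infty]=\int e^{\theta\beta(z)-\theta^2z/2}\,m(d\theta),$$
with absolute convergence. Thus $m$ is an image of $f$ on $(0,1/w)$.

The Laplace exponent of $S$ is $\beta^*(w+q)-\beta^*(w)$. The same argument without signs shows that $m^*$ is an image of $f^*$ on $(0,1/w)$.

By Lemma 6, $m$ and $m^*$ are unique and do not depend on $w$. Letting $w\downarrow c$ shows that they are images on $(0,H)$. If $f\in\mathcal B_H$, take $\nu=0$ to get $m=m^*\ge0$.

**(b)** Here $\beta(0+)=0$, so $\beta$ is itself a Laplace exponent. The proof of (a) applies with $w=0$ and $\nu=0$, and gives $m(d\theta)=P(\Theta\in d\theta)$. Formula (4) is then (2), with $N(-\infty)=0$.

**(c)** Take $\beta_1(z)=az+b-\hat\pi_+(z)$ and $\nu=\pi_-$. Then $S_\theta-a\theta$ is compound Poisson with jump measure $e^{-w\lambda}|\pi|(d\lambda)$. If $\ell$ is its total rate, then $\beta^*(w)=aw+b-\ell$.

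Let $x_1<x_2<\cdots$ be the jump times and $\lambda_1,\lambda_2,\dots$ the jump sizes. The line $a\theta+y$ passes below the parabola $\theta^2/2$ at $\theta=\vartheta(y)$. Hence $\Theta$ is finite and preceded by exactly $n$ jumps if and only if $x_k\le\vartheta(y_{k-1})$ for $k\le n$ and there is no jump in $(x_n,\vartheta(y_n)]$, where $x_0=0$. In that case $\Theta=\vartheta(y_n)$.

Including the sign $(-1)^{J_\Theta}$, such a configuration has weight
$$e^{-\ell\vartheta(y_n)-wy_n}\,dx_1\cdots dx_n\,\pi(d\lambda_1)\cdots\pi(d\lambda_n).$$
At $\theta=\vartheta(y_n)$ we have $\theta^2/2-a\theta=y_n$, so the prefactor in (8) equals $e^{wy_n-b\theta+\ell\theta}$. Multiplying and integrating over the $x_k$ gives (5). The same series with $|\pi|$ in place of $\pi$ sums to $m^*$, which proves the stated convergence. ∎

The volumes $V_n$ are Abel–Gontcharoff polynomials, up to sign. Their role in the crossing of a lower boundary by a Poisson process is classical; see [16]. The new step is that, for the boundary $\theta^2/2$, the stopped exponential martingale of a subordinator gives exactly the Brownian image equation (1).

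## 5. Proof of Theorem 3

Theorem 2 gives 1 ⇒ 2, and 2 ⇒ 3 is trivial.

Assume 3, and let $m_\kappa\ge0$ be the image of $\kappa f$. Comparison with (1) at a smaller value of $z$ shows that $\int e^{\theta x-\theta^2z/2}m_\kappa(d\theta)$ is finite and smooth on $\mathbb R\times(c,\infty)$, and can be differentiated under the integral. Its $x$-derivative is positive, so $\beta$ is smooth by the implicit function theorem.

Fix $w>c$. Let $E_\kappa$ denote expectation under the probability measure
$$P_\kappa(d\theta)=e^{\kappa\theta\beta(w)-\theta^2w/2}\,m_\kappa(d\theta),$$
and put
$$e_q(\theta)=\exp\big\{\kappa\theta(\beta(w+q)-\beta(w))-q\theta^2/2\big\}.$$
Equation (1) says that $E_\kappa e_q=1$ for $q>c-w$. Differentiating in $q$ gives
$$\beta'(w+q)\,E_\kappa[\theta e_q]=\frac1{2\kappa}E_\kappa[\theta^2e_q].\tag{9}$$
Let $A_\kappa=E_\kappa\theta>0$. At $q=0$, (9) reads
$$E_\kappa\theta^2=2\kappa\beta'(w)A_\kappa .$$
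So the positive measure $\eta_\kappa(d\theta)=\theta^2P_\kappa(d\theta)/(2\kappa A_\kappa)$ has mass $\beta'(w)$, independent of $\kappa$.

Fix $q>0$. There is a constant $C$ such that, for all $\theta\ge0$ and $\kappa\le1$,
$$|e_q(\theta)-1|\le C\theta,\qquad|e_q(\theta)-e^{-q\theta^2/2}|\le C\kappa .$$
Indeed, the derivatives of $e_q$ in $\theta$ and in $\kappa$ are bounded for $\theta\ge0$ and $0\le\kappa\le1$. It follows that
$$\frac{E_\kappa[\theta e_q]}{A_\kappa}=1+O(\kappa),\qquad\frac{E_\kappa[\theta^2e_q]}{2\kappa A_\kappa}=\int e^{-q\theta^2/2}\eta_\kappa(d\theta)+O(\kappa).$$
By (9), along the given sequence,
$$\beta'(w+q)=\lim_{\kappa\to0}\int e^{-q\theta^2/2}\,\eta_\kappa(d\theta).$$
Thus $\beta'(w+\cdot)$ is a pointwise limit of CM functions on $(0,\infty)$, and is CM. Since $w>c$ was arbitrary, $f\in\mathcal B_H$.

For the last assertion take
$$f(t)=1-t^2+\tfrac32t^3-t^4 .$$
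Then $f''(t)=-2+9t-12t^2<0$ for all $t$, while
$$\beta'(z)=1+z^{-2}-3z^{-3}+3z^{-4}=1+\tfrac12\int_0^\infty e^{-\lambda z}\lambda(\lambda-1)(\lambda-2)\,d\lambda .$$
The density is negative on $(1,2)$, so $f\notin\mathcal B_\infty$. By Theorem 2, $\kappa f$ has an image on $(0,\infty)$. By the equivalence just proved, this image fails to be positive for all sufficiently small $\kappa$. By Lemma 6, it is also the only image on any shorter interval. ∎

## 6. Proof of Theorem 4

Sufficiency and the formula for the image follow from Theorem 2 and Lemma 6.

For necessity, let $m$ be an image. Put $\lambda(\theta)=\theta^2/2-a\theta$, an increasing bijection from $[2a,\infty)$ to $[0,\infty)$. Equation (1) becomes
$$\int e^{\theta(\beta(z)-az)-\lambda(\theta)z}\,m(d\theta)=1.$$
Absolute convergence for every $z>c$ implies that $\int e^{C\theta-\lambda(\theta)z}|m|(d\theta)<\infty$ for every $C$ and every $z>c$.

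By hypothesis, $\beta(z)-az$ is bounded as $z\to\infty$. By dominated convergence, the integral over $(2a,\infty)$ tends to $0$. Hence
$$m(\{2a\})\,e^{2a(\beta(z)-az)}\to1 .$$
So $m(\{2a\})=e^{-2ab}$ for some real $b$, and $k(z):=\beta(z)-az-b\to0$.

Let $\xi$ be the restriction of $e^{b\theta}m(d\theta)$ to $(2a,\infty)$. The equation now reads $k(z)=\Phi_z(k(z))$, where
$$\Phi_z(u)=-\frac1{2a}\Big(e^{2au}-1-2au+\sum_{j\ge0}\frac{d_j(z)}{j!}u^j\Big),\qquad d_j(z)=\int\theta^je^{-\lambda(\theta)z}\,\xi(d\theta).$$
Choose $r>0$ with $e^{2ar}-1\le\frac14$. Then choose $w>c$ so large that $|k(z)|\le r$ for $z\ge w$ and
$$\frac1{2a}\int\theta e^{\theta r-\lambda(\theta)w}|\xi|(d\theta)\le\frac14,\qquad\frac1{2a}\int e^{-\lambda(\theta)w}|\xi|(d\theta)\le\frac r2 .$$

Let $\mathcal A$ be the space of functions $\hat\zeta$ on $[w,\infty)$, where $\zeta$ is a signed measure on $[0,\infty)$ with
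$$\|\hat\zeta\|:=\int e^{-w\lambda}|\zeta|(d\lambda)<\infty .$$
This is a commutative Banach algebra under pointwise multiplication, and $|\hat\zeta(z)|\le\|\hat\zeta\|$ for $z\ge w$. Each $d_j$ belongs to $\mathcal A$, with $\|d_j\|\le\int\theta^je^{-\lambda(\theta)w}|\xi|(d\theta)$.

The power series for $\Phi_z$ therefore defines a map $\Phi$ on the closed ball of radius $r$ in $\mathcal A$. On that ball, $\|K^j-L^j\|\le jr^{j-1}\|K-L\|$. Our choices make $\Phi$ Lipschitz with constant $\frac12$, and $\|\Phi(0)\|\le r/2$. Hence $\Phi$ has a fixed point $K=\hat\zeta$ in the ball.

For each $z\ge w$, the same estimates show that $\Phi_z$ is a contraction of $[-r,r]$. Both $K(z)$ and $k(z)$ are fixed points, so $k=\hat\zeta$ on $[w,\infty)$. Since $k(z)\to0$, we have $\zeta(\{0\})=0$. This is (3) on $(0,1/w)$, with $\pi=-\zeta$. ∎

## 7. Proof of Theorem 5

By translation we may assume $g(T)=0$. Let $m_a^*$ be the positive image of $a+f^*$, and define the positive measure $F^*$ in the same way as $F$, using $m^*_a$.

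Both $m_a$ and $m_a^*$ depend measurably on $a$. Indeed, in (8) we may use one driftless subordinator and add the drift $a$. Then $\Theta$ is jointly measurable in $a$ and the sample point, since its defining infimum can be taken over the rationals.

**Step 1: absolute convergence.** Let $0<s<H$ and $x\le f^*(s)$. By (1) and positivity,
$$\int p_s(x+a-\theta)\,m_a^*(d\theta)=p_s(x+a)\int e^{\theta(x+a)/s-\theta^2/2s}\,m_a^*(d\theta)\le p_s(x+a).$$
Integrating over $a$ gives
$$\int p_s(x-v)\,F^*(dv)\le N(x/\sqrt s)+N(-x/\sqrt s)=1.\tag{10}$$
Thus $F^*$ is finite on bounded sets, $F$ is well defined, and $|F|\le F^*$.

We extend this bound to the region $x\le f(s)$. Choose $\eta>0$ with $T'=(1+\eta)T<H$, and write $s'=(1+\eta)s$. For $0<s\le T$,
$$f(s)-f^*(s)=2s\hat\nu(1/s)\le2s\hat\nu(1/T).$$
The function $f^*$ is concave, since $(f^*)''(s)=s^{-3}(\beta^*)''(1/s)\le0$. Therefore $f^*(s')-f^*(s)\ge\eta s\,(f^*)'(T')$. Hence there is $C\ge0$ such that
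$$f(s)-Cs\le f^*(s')\qquad(0<s\le T).$$
The inequality $(y-d)^2\le(1+\eta)y^2+(1+1/\eta)d^2$, with $d=Cs$, gives
$$p_s(y)\le K\,p_{s'}(y-Cs),\qquad K=\sqrt{1+\eta}\;e^{C^2T/(2\eta)}.$$
Together with (10), this yields
$$\int p_s(x-v)\,|F|(dv)\le K\qquad(0<s\le T,\ x\le f(s)).\tag{11}$$
The same bound holds for $F^*$, which justifies the use of Fubini's theorem below.

**Step 2: the formula.** Put $s=T-t$ and suppose $x<g(t)=f(s)$. If $X_T>0$, the barrier has been hit. This event has probability $\int_0^\infty p_s(x-v)\,dv$.

Given $X_T=-a<0$, the process $X_{T-r}+a$, $0\le r\le s$, is a Brownian bridge from $0$ to $x+a$. It hits $a+f$ exactly when $X$ hits $g$. By (7),
$$h_g(x,t)=\int_0^\infty p_s(x-v)\,dv+\int_0^\infty\!\!\int p_s(x+a-\theta)\,m_a(d\theta)\,da,$$
which is (6).

If $x=f(s)$, the inner integral equals $p_s(x+a)$ by (1). The right side is then $1=h_g(x,t)$, so (6) also holds on the barrier.

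**Step 3: truncation.** By the definition of the distributional derivative,
$$U(x,t;\mu^L)=\int_{(0,L]}p_s(x-v)\,F(dv).$$
The support of $\mu^L$ lies in $[0,L]$, so (11) gives admissibility.

Let $B=\max_{[0,T]}f$ and $L\ge B+\sqrt T$. For $v>L$, $s\le T$ and $x\le B$, we have $p_s(x-v)\le p_T(B-v)$. Applying (10) at time $T'$ and position $f^*(T')$ gives
$$\sup_{t<T,\ x\le g(t)}\big|U(x,t;\mu^L)-h_g(x,t)\big|\le\sup_{v>L}\frac{p_T(B-v)}{p_{T'}(f^*(T')-v)}.\tag{12}$$
Since $T'>T$, the right side tends to $0$ as $L\to\infty$. This proves the uniform convergence, and with it (K). ∎

## 8. Proof of Theorem 1

We use the standard fact that a Brownian motion started strictly below a continuous barrier has positive probability of staying strictly below it on a compact time interval.

**Lemma 7.** If $x<g(t)$, then $Q(y)=P_{x,t}(Z\le y)$ is Lipschitz in a neighbourhood of $0$.

*Proof.* Let $(r_i)$ be a sequence of distinct points dense in $(t,T]$. By Prékopa's theorem [14], each function
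$$y\mapsto P_{x,t}\big(X_{r_i}-g(r_i)\le y\text{ for all }i\le k\big)$$
is log-concave. So is their pointwise limit $Q$. Also $Q>0$ on $(x-g(t),\infty)$. Thus $\log Q$ is finite and concave on an open interval containing $0$, and is locally Lipschitz there. ∎

**(a)** Lemma 7 gives $h_g^+(x,t)=h_g(x,t)$ for $x<g(t)$.

Now let $x\le g(t)$ and write $U_n=U(\cdot,\cdot;\mu_n)$. Put
$$\sigma=\inf\{r\in(t,T):X_r>g(r)\},$$
with $\sigma=T$ if the set is empty. Then $\{\sigma<T\}=\{Z>0\}$.

The function $U_n$ is smooth for $t<T$ and solves $\partial_tU_n+\frac12\partial_x^2U_n=0$. By Itô's formula and admissibility, $U_n(X_{r\wedge\sigma},r\wedge\sigma)$, $t\le r<T$, is a bounded martingale.

On $\{\sigma=T\}$ we have $X_T<g(T)$ almost surely. As $r\uparrow T$, the function $v\mapsto N((X_r-v)/\sqrt{T-r})$ and each of its derivatives then tend to $0$ uniformly on a neighbourhood of the support of $\mu_n$. So $U_n(X_r,r)\to0$ on this event. On $\{\sigma<T\}$ we have $X_\sigma=g(\sigma)$. Consequently
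$$U_n(x,t)=E_{x,t}\big[U_n(g(\sigma),\sigma);\ \sigma<T\big].\tag{13}$$

On $\{\sigma<T\}$, the definition of $\sigma$ implies that $X$ exceeds $g$ at times arbitrarily soon after $\sigma$. Let $\iota(r)$ be the probability that a Brownian motion started from $g(r)$ at time $r$ exceeds $g$ arbitrarily soon after $r$. The strong Markov property gives
$$P_{x,t}(\sigma<T)=E_{x,t}[\iota(\sigma);\ \sigma<T].$$
So $\iota(\sigma)=1$, that is, $\sigma$ is regular, almost surely on $\{\sigma<T\}$. Dominated convergence in (13) now gives $U_n(x,t)\to P_{x,t}(\sigma<T)=h_g^+(x,t)$.

**(b)** Put $g_n=q_n+2\varepsilon_n$, so that
$$g+\varepsilon_n\le g_n\le g+3\varepsilon_n .$$
Theorem 5 applies to the polynomial $g_n$, and the images it uses are given by (5). Let $\mu_n$ be the resulting distribution $\mu^{L}$, with $L$ chosen so large that the right side of (12) is at most $\varepsilon_n$.

The support of $\mu_n$ is compact and lies in $[g_n(T),\infty)\subset[g(T),\infty)$. For $x\le g(t)$,
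$$|U(x,t;\mu_n)-h_{g_n}(x,t)|\le\varepsilon_n .$$
Since $0\le h_{g_n}\le1$, the sequence is admissible for $g$.

With $Z$ still defined from $g$, we have
$$P_{x,t}(Z\ge3\varepsilon_n)\le h_{g_n}(x,t)\le P_{x,t}(Z>0).$$
Hence, for all $x\le g(t)$,
$$|U(x,t;\mu_n)-h_g^+(x,t)|\le\varepsilon_n+P_{x,t}(0<Z<3\varepsilon_n)\longrightarrow0 .$$
If $t$ is regular, then $h_g^+(g(t),t)=1$, so the hypothesis of (a) holds. If $x<g(t)$, Lemma 7 shows that the error is $O(\varepsilon_n)$.

**(c)** If every $t$ is regular, the sequence from (b) satisfies (K).

Conversely, suppose an admissible sequence satisfies (K). By (a), $h_g^+(g(t),t)=1$ for every $t<T$. Suppose some $t$ is not regular. Then $P_{g(t),t}(\sigma>r)>0$ for some $r\in(t,T)$. On $\{\sigma>r\}$ we have $X_r<g(r)$ almost surely, so the conditional probability of staying below $g$ on $[r,T]$ is positive. This gives $h_g^+(g(t),t)<1$, a contradiction. ∎
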